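# A short proof of the master theorem for regularized M-estimators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thrampoulidis, Abbasi and Hassibi determined the limiting squared error of convex regularized M-estimators with Gaussian design. We give a short proof of their theorem, under fewer hypotheses. It uses neither the convex Gaussian min–max theorem nor Gordon's min–max theorem. Instead, a Slepian-type inequality for Lipschitz functions, proved here in full, is applied to the Lipschitz envelopes of the loss and of the conjugate of the regularizer. This bounds the problem from both sides by a single random convex–concave function of two real variables.

## 1. The theorem

Write $|\cdot|$ for the Euclidean norm and "whp" for "with probability tending to 1". A *closed convex* function is convex, lower semicontinuous, takes values in $(-\infty,\infty]$, and is not identically $+\infty$. Its conjugate and Moreau envelope are
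$$k^*(u)=\sup_x\{\langle u,x\rangle-k(x)\},\qquad e_k(p;t)=\inf_x\Big\{k(x)+\frac{|p-x|^2}{2t}\Big\}\quad(t>0).$$

Let $n\to\infty$ with $m/n\to\delta\in(0,\infty)$. We observe $y=Ax_0+z$, where $A\in\mathbb R^{m\times n}$ has iid $N(0,1/n)$ entries and is independent of $(x_0,z)$. For fixed $\lambda>0$, the estimator minimizes
$$J(x)=\mathcal L(y-Ax)+\lambda f(x).$$
Here $\mathcal L\ge0$ and $f$ are closed convex functions depending on $n$, with $\mathcal L(z)$ and $f(x_0)$ finite almost surely. They need not be separable or smooth.

Let $G\in\mathbb R^m$ and $H\in\mathbb R^n$ be standard Gaussian vectors, independent of each other and of $(A,x_0,z)$. We assume:

**(H1)** There are real-valued functions $L,F$ such that, for all $c\in\mathbb R$ and $\tau>0$, in probability,
$$\frac{e_{\mathcal L}(cG+z;\tau)-\mathcal L(z)}{m}\to L(c,\tau),\qquad \frac{e_f(cH+x_0;\tau)-f(x_0)}{n}\to F(c,\tau).$$

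**(H2)** For each $c>0$, we have $L(c,0):=\lim_{\tau\downarrow0}L(c,\tau)<\infty$, and $L(c,\tau)/\tau\to0$ as $\tau\to\infty$.

**(H3)** For each $\tau>0$, we have $c^2/(2\tau)-F(c,\tau)\to\infty$ as $c\to\infty$.

For positive arguments define
$$\mathcal D(\alpha,\tau_g,\beta,\tau_h)=\frac{\beta\tau_g}{2}+\delta L\Big(\alpha,\frac{\tau_g}{\beta}\Big)-\frac{\alpha\tau_h}{2}-\frac{\alpha\beta^2}{2\tau_h}+\lambda F\Big(\frac{\alpha\beta}{\tau_h},\frac{\alpha\lambda}{\tau_h}\Big),$$
and put
$$M(\alpha)=\sup_{\beta,\tau_h>0}\ \inf_{\tau_g>0}\mathcal D(\alpha,\tau_g,\beta,\tau_h)\quad(\alpha>0),\qquad M(0)=0.$$

**Theorem 1.** *Assume (H1)–(H3).*

*(i) Let $a>0$ and $a_0\ge0$ satisfy $M(a_0)<M(a)$. Then there is $\eta>0$ such that whp, for every $x$ with $J(x)\le\inf J+\eta n$, the number $|x-x_0|/\sqrt n$ lies strictly on the same side of $a$ as $a_0$.*

*(ii) Suppose $\alpha_*\ge0$ satisfies $M(\alpha_*)<M(a)$ for all positive $a\ne\alpha_*$. Then whp $J$ has a minimizer, and any minimizer $\hat x$ satisfies*
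$$\frac1n|\hat x-x_0|^2\to\alpha_*^2\quad\text{in probability.}$$

Part (ii) contains the Master Theorem [1, Theorem 3.1]. Indeed, (H1) is Assumption 1(a) of [1], and (H3) is part of Assumption 2(a). The first half of (H2) is part of 2(b). The second half follows from 2(c) if $L(c,\tau)$ has a finite limit as $\tau\to\infty$, and is 2(d) otherwise.

The function $M$ is the one minimized in the proof in [1]; see also [2]. The statement in [1] displays $\inf_{\tau_g}$ outside the supremum. Section 6 checks that this form is covered too, with its boundary conventions.

## 2. Earlier proofs and what is new

To my knowledge, the simplest existing proof at this generality is the original one [1, Appendices A and B]. It rests on the convex Gaussian min–max theorem (CGMT) of Thrampoulidis, Oymak and Hassibi [3], which combines Gordon's theorem [4] with a duality idea of Stojnic [5].

Later work uses the CGMT for finer results on the Lasso [6, 7] and for correlated features [8]. Proofs by approximate message passing [9, 10], by leave-one-out arguments [11], or by combining Gordon's theorem with message passing [12] need separability and further regularity. Zhou et al. [13] derive generalization bounds in terms of Moreau envelopes from Gordon's theorem. Bellec and Koriyama [2] verify the uniqueness hypothesis for separable models and rely on [1] for the convergence.

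The CGMT replaces $\langle u,Aw\rangle$ by $|w|\langle g,u\rangle-|u|\langle h,w\rangle$, with Gaussian vectors $g,h$. The resulting auxiliary problem is a high-dimensional min–max that is not convex–concave. Much of the proof in [1] is spent compactifying, reordering and reducing it.

**The new point is that this auxiliary problem can be avoided.** For a $\beta$-Lipschitz loss there is a comparison with the constant $\beta$ in place of $|u|$, and with no variable $u$ at all. Every loss dominates its $\beta$-Lipschitz envelope, which gives a lower bound. The constraint $|w|\le\alpha$ replaces the conjugate of the regularizer by its $\alpha$-Lipschitz envelope, which gives the matching upper bound.

| Step in [1] | Here |
|---|---|
| Gordon's theorem and the CGMT (Theorem 6.1) | One interpolation (Lemma 2) |
| Bounding the primal and dual optimizers (Lemmas A.1, A.2) | Not needed |
| Asymptotic min–max exchange in the auxiliary problem (Lemma A.3) | Not needed |
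| Reduction to scalar variables (Lemma A.4) | The one-line relations (1) and (2) |
| Four nested limits, with boundary cases (Lemma A.5) | One short lemma, used at two values of $\alpha$ |

The result is also stronger. We do not need Assumption 1(b) of [1] (noise of norm $O(\sqrt m)$ or a Lipschitz loss), or its normalization condition on $\partial\mathcal L$. Convex constraints and approximate minimizers are allowed, and part (i) needs no uniqueness.

The individual ingredients are classical. Lemma 2 is a relative of Gordon's inequality, and its proof is Gaussian interpolation as in Kahane [14]. A comparison of this type for Lipschitz functions appears in Khaoulani [15]. Comparing both the primal and the dual problem is Stojnic's idea [5]. Identity (2) is the "square-root trick" of [1]. Lemma 4 is a standard convexity lemma, also used in [1]. All of these are proved below.

Beyond elementary convexity, we use only three textbook facts.

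**Conjugacy** [16, Theorems 12.2 and 31.5]. If $k$ is closed convex, then so is $k^*$, and $k^{**}=k$. Moreover, Moreau's identity holds:
$$e_{k^*}(p;t)+e_k(p/t;1/t)=|p|^2/(2t).$$

**Minimax theorem** [17, Chapter 6, §2]. Let $X,Y$ be nonempty convex subsets of Euclidean spaces, with $X$ closed. Let $K:X\times Y\to\mathbb R$ be convex and continuous in its first variable and concave in its second. If $K(\cdot,y_0)$ has bounded sublevel sets for some $y_0$, then $\inf_X\sup_YK=\sup_Y\inf_XK$.

**Gaussian integration by parts** [18, §7.2]. Let $X,Y$ be independent centered Gaussian vectors and $Z_\theta=\sqrt\theta X+\sqrt{1-\theta}\,Y$. If $\Gamma\in C^2$ has bounded first and second derivatives, then for $0<\theta<1$,
$$\frac{d}{d\theta}\mathbb E\,\Gamma(Z_\theta)=\frac12\sum_{k,l}(\mathbb EX_kX_l-\mathbb EY_kY_l)\,\mathbb E\,\partial_k\partial_l\Gamma(Z_\theta).$$

## 3. A comparison for Lipschitz functions

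**Lemma 2.** *Let all entries of $A\in\mathbb R^{m\times n}$, $g\in\mathbb R^m$ and $h\in\mathbb R^n$ be iid $N(0,\sigma^2)$. Let $\phi:\mathbb R^m\to\mathbb R$ be $\beta$-Lipschitz. For any set $W\subset\mathbb R^n$, any function $\psi:W\to\mathbb R$ and any $c\in\mathbb R$,*
$$\mathbb P\Big\{\inf_{w\in W}\big[\phi(Aw)+\psi(w)\big]<c\Big\}\le2\,\mathbb P\Big\{\inf_{w\in W}\big[\phi(|w|g)-\beta\langle h,w\rangle+\psi(w)\big]<c\Big\}.$$

*Proof.* The left event is a union over $w\in W$ of open sets of matrices, so it is a union of countably many of them. We may therefore assume that $W=\{w_1,\dots,w_N\}$ is finite.

Take an independent $\gamma\sim N(0,\sigma^2)$, and define vectors in $\mathbb R^m\times\mathbb R$ by
$$X_i=(Aw_i,\ |w_i|\gamma),\qquad Y_i=(|w_i|g,\ \langle h,w_i\rangle).$$
Then
$$\mathbb EX_iX_j^{\mathsf T}-\mathbb EY_iY_j^{\mathsf T}=d_{ij}\begin{pmatrix}-I_m&0\\0&1\end{pmatrix},\qquad d_{ij}=\sigma^2\big(|w_i||w_j|-\langle w_i,w_j\rangle\big).$$
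Note that $d_{ij}\ge0$ and $d_{ii}=0$.

Let $\chi$ be smooth and nondecreasing, equal to $0$ on $(-\infty,c-\varepsilon]$ and to $1$ on $[c,\infty)$. For $(v_i,s_i)_{i\le N}\in(\mathbb R^m\times\mathbb R)^N$, put
$$\Gamma=\prod_i\chi(\xi_i),\qquad \xi_i=\phi(v_i)-\beta s_i+\psi(w_i).$$
If $\phi$ is smooth with bounded second derivatives, integration by parts gives, with everything evaluated at $Z_\theta$,
$$\frac{d}{d\theta}\mathbb E\,\Gamma=\frac12\sum_{i\ne j}d_{ij}\,\mathbb E\Big[\big(\beta^2-\langle\nabla\phi(v_i),\nabla\phi(v_j)\rangle\big)\,\chi'(\xi_i)\chi'(\xi_j)\prod_{k\ne i,j}\chi(\xi_k)\Big].$$
This is nonnegative because $|\nabla\phi|\le\beta$. Hence $\mathbb E\,\Gamma(X)\ge\mathbb E\,\Gamma(Y)$. The same holds for general $\phi$, since its mollifications are $\beta$-Lipschitz and converge to it uniformly.

Letting $\varepsilon\to0$ and taking complements gives
$$\mathbb P\Big\{\min_i\big[\phi(Aw_i)-\beta|w_i|\gamma+\psi(w_i)\big]<c\Big\}\le\mathbb P\Big\{\min_i\big[\phi(|w_i|g)-\beta\langle h,w_i\rangle+\psi(w_i)\big]<c\Big\}.$$
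Finally, restrict the left event to $\{\gamma\ge0\}$, which has probability $1/2$ and is independent of $A$. ∎

## 4. Two inequalities at fixed $n$

Put $w=(x-x_0)/\sqrt n$ and
$$\ell(v)=\frac{\mathcal L(z-\sqrt n\,v)-\mathcal L(z)}{n},\qquad r(w)=\lambda\,\frac{f(x_0+\sqrt n\,w)-f(x_0)}{n},\qquad \rho=r^*.$$
Then
$$\Phi(w):=\ell(Aw)+r(w)=\frac{J(x)-J(x_0)}{n}.$$
The function $\ell$ is bounded below, and $\rho\ge0$ because $r(0)=0$.

Let $k$ be closed convex and bounded below. For $b\ge0$, its *Lipschitz envelope* is
$$k_b(p)=\inf_x\{k(x)+b|p-x|\}.$$
It is finite, at most $k(p)$, convex and $b$-Lipschitz in $p$, and concave in $b$. It satisfies
$$\langle u,p\rangle\le k^*(u)+k_{|u|}(p),\tag{1}$$
$$k_b(p)=\inf_{t>0}\Big\{\frac{b^2t}{2}+e_k(p;t)\Big\}.\tag{2}$$
For (1), minimize over $x$ in $\langle u,p\rangle\le k^*(u)+k(x)+|u||p-x|$. For (2), use $bd=\inf_{t>0}\{b^2t/2+d^2/(2t)\}$ with $d=|p-x|$.

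Now set $g=-G/\sqrt n$ and $h=H/\sqrt n$, and define
$$D_n(\alpha,\beta)=\ell_\beta(\alpha g)-\rho_\alpha(\beta h)\qquad(\alpha,\beta\ge0).$$
For every realization, $D_n$ is finite, convex in $\alpha$ and concave in $\beta$. The next result does not use (H1)–(H3).

**Proposition 3.** *For all $\alpha,\beta\ge0$, every interval $I\subset[0,\infty)$ and every $c\in\mathbb R$,*
$$\mathbb P\Big\{\inf_{|w|\in I}\Phi(w)<c\Big\}\le2\,\mathbb P\Big\{\inf_{a\in I}D_n(a,\beta)<c\Big\},\tag{3}$$
$$\mathbb P\Big\{\inf_{|w|\le\alpha}\Phi(w)>c\Big\}\le2\,\mathbb P\Big\{\sup_{b\ge0}D_n(\alpha,b)>c\Big\}.\tag{4}$$

*Proof.* Condition on $(x_0,z)$, so that $\ell$ and $r$ are fixed.

We have $\Phi(w)\ge\ell_\beta(Aw)+r(w)$. Apply Lemma 2 with $\phi=\ell_\beta$, $\psi=r$ and $W=\{w:|w|\in I,\ r(w)<\infty\}$. By (1) with $k=\rho$ and $k^*=r$,
$$\ell_\beta(|w|g)-\beta\langle h,w\rangle+r(w)\ge\ell_\beta(|w|g)-\rho_{|w|}(\beta h)=D_n(|w|,\beta).$$
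This proves (3).

For (4), let $u$ and $s$ range over the convex sets where $\ell^*$ and $\rho$ are finite. By conjugacy and the minimax theorem,
$$\begin{aligned}\inf_{|w|\le\alpha}\Phi(w)&=\inf_{|w|\le\alpha}\ \sup_{u,s}\big[\langle A^{\mathsf T}u+s,w\rangle-\ell^*(u)-\rho(s)\big]\\&=\sup_{u,s}\big[-\alpha|A^{\mathsf T}u+s|-\ell^*(u)-\rho(s)\big]\\&=-\inf_u\big[\rho_\alpha(-A^{\mathsf T}u)+\ell^*(u)\big].\end{aligned}$$
Apply Lemma 2 to the matrix $-A^{\mathsf T}$ at level $-c$, with $\phi=\rho_\alpha$, $\psi=\ell^*$, and the roles of $g$ and $h$ exchanged. By (1) with $k=\ell$,
$$\rho_\alpha(|u|h)-\alpha\langle g,u\rangle+\ell^*(u)\ge\rho_\alpha(|u|h)-\ell_{|u|}(\alpha g)=-D_n(\alpha,|u|).$$
This proves (4). ∎

## 5. Passing to the limit

In this section, random variables converge in probability.

**Lemma 4.** *Let $\omega_n:(0,\infty)\to\mathbb R$ be random convex functions converging pointwise to a deterministic real-valued function $\omega$. Suppose $\omega(t)\to\infty$ as $t\to\infty$. Then $\inf\omega$ is finite and $\inf\omega_n\to\inf\omega$.*

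*Proof.* Choose $T>1$ with $\omega(T)>\omega(1)$, and $C>|\omega(T+1)-\omega(T)|$. Whp both inequalities also hold for $\omega_n$. By convexity, $\omega_n$ then increases on $[T,\infty)$ and has slopes at most $C$ on $(0,T]$. Rounding each $t\le T$ up to a multiple of $T/N$ gives
$$\inf\omega_n\ge\min_{1\le j\le N}\omega_n(jT/N)-CT/N.$$
The same bound holds for the convex function $\omega$, so $\inf\omega$ is finite. The right side converges to a number that is at least $\inf\omega-CT/N$, and $N$ is arbitrary. Conversely, $\inf\omega_n\le\omega_n(t)\to\omega(t)$ for each $t$. ∎

**Proposition 5.** *For $\alpha,\beta>0$, let $D(\alpha,\beta)=\sup_{\tau_h}\inf_{\tau_g}\mathcal D(\alpha,\tau_g,\beta,\tau_h)$. Then $D(\alpha,\beta)$ and $M(\alpha)$ are finite, and*
$$D_n(\alpha,\beta)\to D(\alpha,\beta),\qquad\sup_{b\ge0}D_n(\alpha,b)\to M(\alpha).$$

*Proof.* After rescaling, (H1) gives
$$e_\ell(\alpha g;t)\to\delta L(\alpha,t),\qquad e_r(ch;t)\to\lambda F(c,\lambda t).$$
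Since $|h|^2\to1$, Moreau's identity gives
$$e_\rho(\beta h;\nu)\to R(\beta,\nu):=\frac{\beta^2}{2\nu}-\lambda F\Big(\frac\beta\nu,\frac\lambda\nu\Big).$$
A Moreau envelope $e_k(p;t)$ is nonincreasing in $t$. It is also convex in $t$, because $|p-x|^2/t$ is jointly convex in $(x,t)$. Thus $L$ and $R$ are convex and nonincreasing in their second arguments. Also $R\ge0$, because $\rho\ge0$.

By (2) and Lemma 4,
$$\begin{aligned}\ell_\beta(\alpha g)&\to P(\alpha,\beta):=\inf_{t>0}\Big\{\frac{\beta^2t}{2}+\delta L(\alpha,t)\Big\},\\ \rho_\alpha(\beta h)&\to Q(\alpha,\beta):=\inf_{\nu>0}\Big\{\frac{\alpha^2\nu}{2}+R(\beta,\nu)\Big\}.\end{aligned}$$
The growth condition of Lemma 4 follows from (H2) in the first case and from $R\ge0$ in the second. With $t=\tau_g/\beta$ and $\nu=\tau_h/\alpha$, the difference of the two expressions in braces is exactly $\mathcal D$. Hence $D=P-Q$, which proves the first limit.

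Next, $P(\alpha,\beta)\le\delta L(\alpha,0)<\infty$. For any $\nu_0>0$, considering $\nu\ge\nu_0$ and $\nu\le\nu_0$ separately gives
$$Q(\alpha,\beta)\ge\min\{\alpha^2\nu_0/2,\ R(\beta,\nu_0)\}.$$
By (H3), $R(\beta,\nu_0)\to\infty$ as $\beta\to\infty$. Since $\nu_0$ is arbitrary, $Q(\alpha,\beta)\to\infty$, and so $D(\alpha,\beta)\to-\infty$. Lemma 4 applied to $-D_n(\alpha,\cdot)$ now gives the second limit. By concavity, including $b=0$ does not change the supremum. ∎

**Proof of Theorem 1.** (i) Let $I=[a,\infty)$ if $a_0<a$, and $I=[0,a]$ if $a_0>a$. Since $M(a)=\sup_{\beta>0}D(a,\beta)$, we can choose $\beta>0$ and constants $c_1,c_2$ with
$$M(a_0)<c_1<c_2<D(a,\beta).$$
By Proposition 5, whp
$$\sup_{b\ge0}D_n(a_0,b)\le c_1\qquad\text{and}\qquad D_n(a,\beta)\ge c_2.$$
If $a_0=0$, the first inequality always holds, because $D_n(0,b)=\ell_b(0)-\inf\rho\le0=M(0)$.

On this event, the convex function $D_n(\cdot,\beta)$ is smaller at $a_0$ than at $a$. It is therefore at least $c_2$ on all of $I$. By (3) and (4), whp
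$$\inf_{|w|\le a_0}\Phi(w)\le c_1<c_2\le\inf_{|w|\in I}\Phi(w).\tag{5}$$
So any positive $\eta<c_2-c_1$ works.

(ii) For small $\varepsilon>0$, apply (i) with $a_0=\alpha_*$ and $a=\alpha_*+\varepsilon$. If $\alpha_*>0$, apply it also with $a=\alpha_*-\varepsilon$. In the first application, (5) shows that the lower semicontinuous function $\Phi$ has a nonempty bounded sublevel set, so a minimizer exists. Whp every minimizer satisfies $\big||\hat x-x_0|/\sqrt n-\alpha_*\big|<\varepsilon$. ∎

## 6. The form of the scalar problem in [1]

The theorem in [1] displays the scalar problem as
$$\inf_{\alpha\ge0,\ \tau_g>0}\ \sup_{\beta\ge0,\ \tau_h>0}\mathcal D,$$
with values at $\alpha=0$ or $\beta=0$ defined as limits, while its proof takes $\inf_{\tau_g}$ first. We check that, in either order, a unique minimizer $\alpha_*$ satisfies the hypothesis of Theorem 1(ii).

**For $\alpha>0$, both orders give $M(\alpha)$.** For $\tau\ge0$ and $\beta>0$, put
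$$K(\tau,\beta)=\frac{\beta\tau}{2}+\delta L(\alpha,\tau/\beta)-Q(\alpha,\beta),\qquad S(\tau)=\sup_{\beta>0}K(\tau,\beta).$$
For $\tau>0$ we have $S(\tau)=\sup_{\beta,\tau_h>0}\mathcal D(\alpha,\tau,\beta,\tau_h)$.

By (H2), $K$ is finite, convex and continuous in $\tau\in[0,\infty)$, and tends to $\infty$ with $\tau$. It is concave in $\beta$, since $e_\ell(\alpha g;\tau/\beta)$ is an infimum of affine functions of $\beta$, the function $\rho_\alpha(\beta h)$ is convex in $\beta$, and these properties pass to limits. The minimax theorem gives $\inf_{\tau\ge0}S(\tau)=M(\alpha)$.

The function $Q(\alpha,\cdot)$ is nonnegative, convex and tends to $\infty$. So $Q(\alpha,\beta)\ge\mu\beta-C$ for some $\mu,C>0$, and hence $S(\mu)<\infty$. Convexity gives
$$S(\theta\mu)\le(1-\theta)S(0)+\theta S(\mu)\to S(0)\qquad(\theta\downarrow0).$$
Therefore $\inf_{\tau>0}S(\tau)=M(\alpha)$.

Allowing $\beta=0$, where $\mathcal D$ is defined as a limit, does not change $S$. It then cannot change the sup–inf either, which lies between $M(\alpha)$ and the inf–sup.

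**At $\alpha=0$, the value is $0$ or $+\infty$.** Here we use the rest of Assumptions 2(a) and 2(b) of [1]. They state that $F(\tau,\tau)\to0$ and $L(0,\tau)\to0$ as $\tau\downarrow0$, and that the slope of $L(0,\cdot)$ at $0$ is finite. For fixed $\kappa$,
$$F(2\tau,2\tau)-\frac{(2-\kappa)^2\tau}{2}\le F(\kappa\tau,\tau)\le\frac{\kappa^2\tau}{2}.$$
The left inequality follows from $|p+q|^2\le2|p|^2+2|q|^2$ in the definition of $e_f$, and the right one from choosing $x=x_0$ there. So the last three terms of $\mathcal D$ vanish as $\alpha\downarrow0$, leaving
$$\frac{\beta\tau_g}{2}+\delta L(0,\tau_g/\beta).$$
By convexity, $-Ct\le L(0,t)\le0$ for some $C$ and all $t>0$. It follows that the sup–inf of this expression is $0=M(0)$, and that its inf–sup is $+\infty$.

With the first convention, the function of $\alpha$ being minimized is exactly $M$. With the second, a minimizer $\alpha_*$ must be positive, and then the hypothesis of Theorem 1(ii) does not involve $M(0)$. In both cases Theorem 1(ii) applies, which proves [1, Theorem 3.1] in full.
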